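# A short proof of the $n^{O(d)}\log(\Delta/\varepsilon)$ bound for semi-discrete optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Raghvendra, Shirzadian and Yao proved that a semi-discrete transport plan within $\varepsilon$ of optimal can be computed in $Qn^{O(d)}\log(\Delta/\varepsilon)$ time. We give a short elementary proof. The algorithm is a single loop that solves two linear systems and measures the cells of one weighted Voronoi diagram. The analysis compares a lower and an upper bound on one determinant.

## 1. Introduction

Let $\mu$ be a probability density on a compact set $A\subset\mathbb R^d$. Let $\nu$ be a probability distribution with masses $\nu_1,\dots,\nu_n>0$ on sites $B=\{b_1,\dots,b_n\}$. Write $c_j(x)$ for the ground distance from $x$ to $b_j$. Let $\Delta$ be the diameter of $A\cup B$ in that distance, so that $0\le c_j\le\Delta$ on $A$. A transport plan is *$\varepsilon$-close* if it has marginals exactly $\mu$ and $\nu$ and costs at most $\mathrm{OPT}+\varepsilon$, where $\mathrm{OPT}$ is the optimal cost.

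We reprove the main theorem of [1].

**Theorem 1** ([1, Theorem 1.1]). *Suppose an oracle returns $\mu(\varphi)$ in time $Q$ for any region $\varphi$ of constant complexity. Then an $\varepsilon$-close transport plan can be computed in $Qn^{O(d)}\log(\Delta/\varepsilon)$ time.*

The setting is that of [1]. The dimension $d$ is fixed, and operations on real numbers have unit cost. Weighted bisectors are algebraic of constant degree, meaning that the sets $\{x:c_i(x)-c_j(x)\le r\}$ are given as semialgebraic sets of constant complexity. Examples are the squared Euclidean distance and the $L_p$ distances for fixed rational $p$ or $p=\infty$. We assume $n\ge2$ and $0<\varepsilon\le\Delta/2$.

### Previous work

Theorem 1 answered a question of Mérigot and Thibert [7, Remark 24]. The proof in [1] uses cost scaling. At each scale it overlays $n(4n+1)$ expanded Voronoi cells and solves a discrete transport problem on the overlay by Orlin's minimum-cost flow algorithm. Its analysis takes eleven lemmas, involving an exponentially large auxiliary partition, relaxed complementary slackness, and cycles in a residual network.

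The same authors later gave a combinatorial algorithm for the squared Euclidean distance, running in $O(n^4\log n\log(1/\varepsilon))$ time in the plane [2]. They also extended cost scaling to partial and robust transport [3].

### What is new

The contribution is the proof. It uses no scaling, discretization of costs, flow or linear programming solver, or duality theorem. It gives the following more general statement, which contains no geometry.

For weights $y\in\mathbb R^n$, the *Voronoi map* $\pi_y$ sends $x$ to the least index $j$ minimizing $c_j(x)-y_j$. A *Voronoi query* at $y$ returns the $\mu$-masses of the $n$ cells of $\pi_y$.

**Theorem 2.** *Let $\mu$ be any probability measure and let $c_1,\dots,c_n$ be any measurable functions with values in $[0,\Delta]$. An $\varepsilon$-close plan can be computed in at most $\lceil 2n^3\ln(4\Delta/\varepsilon)\rceil$ rounds, each using one Voronoi query and $O(n^3)$ arithmetic operations. The plan is an explicit convex combination of Voronoi maps and constant maps.*

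Section 2 proves this from scratch. Section 3 deduces Theorem 1. The only outside result used is the standard subdivision that cuts a Voronoi cell into pieces the oracle accepts.

### Credit and scope

Inequality (1) below is the optimality property of weighted Voronoi diagrams from [4]. The loop adapts the Yamnitsky–Levin method [9], a relative of the ellipsoid method that uses simplices. The inequalities $\langle y,g_i\rangle\le h_i$ below define such a simplex, and we query its centroid. Extracting primal solutions from a cutting-plane run is also a known principle; see [8].

Our addition is to attach a piece of the transport plan to each facet, starting from the product plan $\mu\otimes\nu$. The marginals are then exact throughout, so no recovery or repair phase is needed. Exactness also bounds the determinant in a way that cancels all dependence on small masses $\nu_j$.

We do not improve the planar bound of [2]. We also do not reprove the separate results of [1] on relative approximation and on coordinatewise approximation of optimal dual weights, which are not part of Theorem 1.

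## 2. Proof of Theorem 2

Number the sites so that $\nu_n\ge1/n$.

An *assignment of weight $w(\tau)$* is a measurable function $\tau(x,j)\ge0$ with $\sum_j\tau(x,j)=w(\tau)$ for every $x$. Its *cost*, *loads* and *imbalance* are

$$
C(\tau)=\sum_j\int c_j(x)\,\tau(x,j)\,d\mu,\qquad
m_j(\tau)=\int\tau(x,j)\,d\mu,\qquad
g(\tau)=\big(m_j(\tau)-w(\tau)\nu_j\big)_{j<n}\in\mathbb R^{n-1}.
$$

All of $w,C,m_j,g$ are linear in $\tau$. The loads sum to $w(\tau)$, so the transport plans are exactly the assignments with $w=1$ and $g=0$. We regard a map to the sites as an assignment of weight $1$. We take $y\in\mathbb R^{n-1}$ and put $y_n=0$.

The map $\pi_y$ minimizes $c_j(x)-y_j$ at every point. Hence every transport plan $\sigma$ satisfies

$$
C(\pi_y)-\sum_j y_jm_j(\pi_y)\le C(\sigma)-\sum_j y_j\nu_j .
$$

Taking the infimum over $\sigma$ gives

$$
C(\pi_y)\le \mathrm{OPT}+\langle y,g(\pi_y)\rangle. \tag{1}
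$$

### The algorithm

We keep $n$ assignments $\tau_1,\dots,\tau_n$ and $n$ real numbers $h_1,\dots,h_n$. The number $h_i$ will bound the excess cost of $\tau_i$. Write

$$
g_i=g(\tau_i),\qquad W=\sum_i w(\tau_i),\qquad H=\sum_i h_i .
$$

Initially $\tau_i$ is $\nu_i$ times the constant map to site $i$, and $h_i=\nu_i\Delta$.

**While $H>\varepsilon W$:**

1. Find $y$ such that $h_i-\langle y,g_i\rangle=H/n$ for all $i$.
2. Obtain $v=g(\pi_y)$ from a Voronoi query. If $v=0$, return $\pi_y$.
3. Find $s>0$, numbers $u_1,\dots,u_n\ge0$ and an index $k$ such that
$$
sv+\sum_i u_ig_i=0,\qquad \sum_i u_i=\frac1n,\qquad u_k=0 .
$$
4. Multiply each pair $(\tau_i,h_i)$ by $1+u_i$. Then add $s\pi_y$ to $\tau_k$ and add $s\langle y,v\rangle$ to $h_k$.

**Return** $\frac1W\sum_i\tau_i$.

### Invariants

If $\sum_i g_i=0$, then any $n-1$ of the vectors $g_i$ have the same absolute determinant. Call it $D$.

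**Lemma.** *Steps 1 and 3 can always be carried out, and after $t$ complete rounds:*

- **(a)** $\sum_i g_i=0$;
- **(b)** $C(\tau_i)\le w(\tau_i)\,\mathrm{OPT}+h_i$ *for every* $i$;
- **(c)** $H=(1+1/n^2)^t\,\Delta$;
- **(d)** $D\ge(1+1/n)^t\,\nu_1\cdots\nu_n$.

*Proof.* For $t=0$, (c) is clear and (b) follows from $0\le c_j\le\Delta$. Put $\bar\nu=(\nu_1,\dots,\nu_{n-1})^{\mathsf T}$, let $e_1,\dots,e_{n-1}$ be the standard basis, and let $e_n=0$. Then $g_i=\nu_i(e_i-\bar\nu)$. This gives (a), and also (d), since

$$
D=\nu_1\cdots\nu_{n-1}\det(I-\bar\nu\mathbf 1^{\mathsf T})
=\nu_1\cdots\nu_{n-1}\,(1-\mathbf 1^{\mathsf T}\bar\nu)=\nu_1\cdots\nu_n .
$$

Now suppose (a)–(d) hold at the start of a round. By (d), $g_1,\dots,g_{n-1}$ form a basis. So the first $n-1$ equations in step 1 have a solution. Summing them and using (a) gives the last equation.

For step 3, write $-v=\sum_i a_ig_i$ with $a_n=0$, and choose $k$ with $a_k=\min_i a_i$. By (a),

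$$
v+\sum_i(a_i-a_k)g_i=0 .
$$

The coefficients $a_i-a_k$ are nonnegative, and they are not all zero because $v\ne0$. Take $u_i=s(a_i-a_k)$, with $s>0$ chosen so that they sum to $1/n$.

It remains to check the effect of step 4.

(a) The sum $\sum_i g_i$ changes by $sv+\sum_i u_ig_i=0$.

(b) This is preserved by linearity and (1).

(c) By steps 3 and 1, the increase in $H$ is

$$
\sum_i u_ih_i+s\langle y,v\rangle
=\sum_i u_i\big(h_i-\langle y,g_i\rangle\big)=\frac H{n^2}.
$$

(d) Compute $D$ from the vectors $g_i$ with $i\ne k$. These are only rescaled, so $D$ is multiplied by $\prod_{i\ne k}(1+u_i)\ge1+1/n$. ∎

### Correctness

A map returned in step 2 is a transport plan, and it is optimal by (1). Otherwise the output is a transport plan by (a). By (b), it costs at most $\mathrm{OPT}+H/W\le\mathrm{OPT}+\varepsilon$.

### Number of rounds

By (a), $\sum_i m_j(\tau_i)=W\nu_j$. Loads and weights are nonnegative, so the $j$th coordinates of the $g_i$ satisfy

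$$
\sum_i|(g_i)_j|\le\sum_i\big(m_j(\tau_i)+w(\tau_i)\nu_j\big)=2W\nu_j .
$$

The absolute value of a determinant is at most the product of the $\ell_1$-norms of its rows. Hence

$$
D\le(2W)^{n-1}\nu_1\cdots\nu_{n-1}.
$$

Compare this with (d). The factors $\nu_1,\dots,\nu_{n-1}$ cancel, and $1/\nu_n\le n\le2^{n-1}$, so

$$
(1+1/n)^t\le(4W)^{n-1}.
$$

Using (c) and the bounds $z-z^2/2\le\ln(1+z)\le z$ for $z\ge0$, we obtain

$$
\ln\frac{H}{4\Delta W}
\le\frac t{n^2}-\frac t{n-1}\Big(\frac1n-\frac1{2n^2}\Big)
=-\frac{t}{2n^2(n-1)} .
$$

Thus $H\le\varepsilon W$ once $t\ge2n^3\ln(4\Delta/\varepsilon)$.

### Work per round

The loop needs only the values $w(\tau_i)$, $g_i$ and $h_i$, and never evaluates a cost. A round takes one query and $O(n^3)$ operations, dominated by the two linear systems.

To write down the output, maintain the product $\lambda_i$ of all factors applied so far to $\tau_i$, and record $(y,k,s/\lambda_k)$ in each round. The output coefficient of that round's map $\pi_y$ is the recorded ratio times the final value of $\lambda_k/W$. The constant map to site $i$ has coefficient $\nu_i\lambda_i/W$. This proves Theorem 2. ∎

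## 3. Proof of Theorem 1

By Theorem 2, it suffices to answer one Voronoi query in $Qn^{O(d)}$ time. We use the following standard result. A subdivision of this kind is also needed in [1], to measure the cells of its overlay with the same oracle.

> **Fact** (Chazelle, Edelsbrunner, Guibas and Sharir [6]). Fix $d$. Given $N$ real polynomials of bounded degree in $d$ variables, one can compute in $N^{O(d)}$ time a partition of $\mathbb R^d$ into $N^{O(d)}$ semialgebraic pieces of constant complexity, on each of which every polynomial has a constant, known sign.

Apply this to the $O(n^2)$ polynomials describing the sets $\{x:c_i(x)-y_i\le c_j(x)-y_j\}$. On each piece all these comparisons are constant, so $\pi_y$ sends the whole piece to one known site. Ask the oracle for the mass of each piece, and add the answers site by site. ∎

## 4. Complements

Nothing in this section is needed for the theorems.

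Write the output as a convex combination $\tau=\sum_r\alpha_r\rho_r$ of maps. For a Voronoi map $\rho_r=\pi_y$, put $y^r=y$ and $\beta_r=\langle y,g(\pi_y)\rangle$. For one of the initial constant maps, put $y^r=0$ and $\beta_r=\Delta$. By construction,

$$
C(\rho_r)\le\mathrm{OPT}+\beta_r,\qquad \sum_r\alpha_r\beta_r\le\varepsilon .
$$

**At most $n$ maps suffice.** Any $n+1$ of the vectors $(1,g(\rho_r))\in\mathbb R^n$ are linearly dependent. As in Carathéodory's theorem, move $n+1$ positive coefficients along such a dependence until one vanishes, choosing the direction that does not increase $\sum_r\alpha_r\beta_r$. The result is still an $\varepsilon$-close plan. Each elimination takes $O(n^3)$ operations. So, within the same time bound, the plan can be described by $O(n^2)$ numbers.

**A dual certificate.** The dual objective

$$
\Phi(y)=\int\min_j\big(c_j(x)-y_j\big)\,d\mu+\sum_j\nu_jy_j
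=C(\pi_y)-\langle y,g(\pi_y)\rangle
$$

is concave, and it is at most $\mathrm{OPT}$ by (1). Since $\Phi(0)\ge0$, we have $C(\rho_r)\le\Phi(y^r)+\beta_r$ for every $r$. Hence $\bar y=\sum_r\alpha_ry^r$ satisfies

$$
\Phi(\bar y)\le\mathrm{OPT}\le C(\tau)\le\Phi(\bar y)+\varepsilon .
$$

**Lengths of numbers.** Bartels [5] showed that the Yamnitsky–Levin method needs rounding to keep rational numbers short. Here rounding can be done while keeping the marginals exact. Suppose $\Delta$, $\varepsilon$, the $\nu_j$ and all query answers are rationals of at most $L$ bits. Make three changes.

- In place of $\pi_y$, use $\pi_{\tilde y}$, where $\tilde y$ is $y$ rounded down to multiples of $\varepsilon$.
- In step 3, scale $(s,u)$ so that $s/\lambda_k$ is an integer power of $2$ and $\eta=\sum_i u_i$ lies in $(\frac1{2n},\frac1n]$.
- In step 4, replace $\langle y,v\rangle$ by $\beta$, its value rounded down to a multiple of $\varepsilon$.

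Since $\|v\|_1\le2$, inequality (1) gives $C(\pi_{\tilde y})\le\mathrm{OPT}+3\varepsilon+\beta$. So (b) holds with $\mathrm{OPT}+3\varepsilon$ in place of $\mathrm{OPT}$, and the output is $4\varepsilon$-close. A round multiplies $H$ by at most $1+\eta/n$ and $D$ by at least $1+\eta$. As $\eta/n-\eta^2/2\ge3/(8n^2)$, the calculation in Section 2 bounds the number of rounds by $T=O(n^3\log(\Delta/\varepsilon))$.

While the loop runs, $W<H/\varepsilon\le2^T\Delta/\varepsilon$, $\|g_i\|_\infty\le W$, $D\ge\prod_j\nu_j$ and $1\le\lambda_i\le2^T$. The $h_i$ sum to $H$, and each is at least $-W(\Delta+3\varepsilon)$ by (b). A nonzero $v$ has norm at least $2^{-2L}$. Cramer's rule therefore bounds $\|y\|$, $|\beta|$, $s$ and $1/s$ by $2^{\mathrm{poly}(n,L)}$. It follows that each entry of $(w(\tau_i),g_i,h_i)/\lambda_i$ is a sum of at most $T+1$ rationals of polynomial length.

Keep only these quotients as the state of the loop. By (a) and $D>0$, they determine the $\lambda_i$ up to a common positive factor. That factor does not affect $y$, $u$, $s/\lambda_k$, the stopping test or the output. So the algorithm can be run with numbers of $\mathrm{poly}(n,L)$ bits.
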